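\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Closed Surfaces with Non-Harmonic Gauss Map from the Generalized Weierstrass Representation in Four-Dimensional Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The generalized Weierstrass system of Konopelchenko and Landolfi induces surfaces in four-dimensional Euclidean space whose mean curvature vector has constant length. It is shown to induce closed immersed surfaces of every genus $g\ge1$, except possibly $2,4,6,8,12$, which do not come from decoupled $CP^1$ sigma models and lie in no hyperplane or hypersphere. The system is written as one Clifford algebra equation and its surfaces are characterized geometrically. A nonlinear superposition of round spheres then reduces the problem to a finite set of equations. These force the spheres to follow discrete Cornu spirals, and they are solved by means of Fresnel integrals.
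\end{abstract}

\section{Introduction}

The classical Weierstrass formulas produce minimal surfaces from holomorphic data. Kenmotsu~[1] and Konopelchenko~[2] extended them to surfaces in $\R^3$ with nonzero mean curvature. Versions for $\R^4$ were given by Pedit and Pinkall~[3] and by Konopelchenko and Landolfi~[4], and their gauge freedom and global theory were worked out by Taimanov~[5]. In these representations the Nambu--Goto and Polyakov actions take a simple form, which makes them useful for strings in four dimensions~[6].

This paper concerns the Konopelchenko--Landolfi (KL) system~[4]
\begin{equation}\label{KL}
\partial\psi_\alpha=p\varphi_\alpha,\quad \bar\partial\varphi_\alpha=-p\psi_\alpha,\quad
p=\sqrt{u_1u_2},\quad u_\alpha=|\psi_\alpha|^2+|\varphi_\alpha|^2,\quad \alpha=1,2 .
\end{equation}
For any solution the forms
\begin{equation}\label{W}
d(X^1-iX^2)=i(\varphi_1\varphi_2\,dz-\psi_1\psi_2\,d\bar z),\quad
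d(X^3+iX^4)=-(\bar\psi_1\varphi_2\,dz+\psi_2\bar\varphi_1\,d\bar z)
\end{equation}
are closed. Where $p\ne0$ they define a conformal immersion whose mean curvature vector ${\bf H}$ has length $2$. We call an oriented immersed surface a \emph{KL surface} if, up to a similarity of $\R^4$, it is locally given by \eqref{KL} and \eqref{W}.

Bracken and Grundland~[7] constructed several classes of solutions of \eqref{KL} from the two components $\xi_\alpha=\psi_\alpha/\bar\varphi_\alpha$ of the Gauss map, and they studied the reduction to two decoupled $CP^1$ sigma models. In their explicit examples each $\xi_\alpha$ is holomorphic or has unit modulus and harmonic phase, so the Gauss map is harmonic. By the Ruh--Vilms theorem~[8] this happens exactly when ${\bf H}$ is parallel in the normal bundle. By theorems of Chen~[9] and Yau~[10] the surface then has constant mean curvature (CMC) in a hyperplane or a hypersphere. The closed surfaces of Lawson~[11], Wente~[12], Kapouleas~[13] and Butscher~[14] are all KL surfaces of this three-dimensional kind.

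Surfaces with $|{\bf H}|$ constant and ${\bf H}$ not parallel are known, for instance among Lagrangian tori~[15]. Constancy of $|{\bf H}|$ is, however, one equation for two unknown functions, and it leaves the phase of the potential free~[6]. The KL system, whose potential is real, is a determined elliptic system. To our knowledge no closed KL surface of genus at least two was known outside the sigma model reduction. We prove the following.

\begin{theorem}
Let $g\ge1$ and $g\notin\{2,4,6,8,12\}$. There is a closed connected KL surface of genus $g$, immersed in $\R^4$ without branch points, whose mean curvature vector is not parallel. Its Gauss map is not harmonic, and it lies in no hyperplane and in no hypersphere. For $g\ge3$ there are uncountably many such surfaces, no two of them similar.
\end{theorem}

The case $g=1$ is elementary and is included for completeness. For higher genus we join round spheres by small necks. The idea of doing so along a graph, subject to balancing conditions, is due to Kapouleas~[13]; chains of spheres in $S^3$ appear in~[14]. The replacement of an equation on a connected sum by a coupled system on the summands is borrowed from instanton gluing~[16, Section~7.2]. The new ingredient is a flux of the normal connection through the necks, which vanishes for CMC surfaces in $\R^3$ and $S^3$. It makes the bending of a chain vary from neck to neck, and this provides the freedom needed to close the surface.

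The plan is as follows. Section~2 gives a Clifford algebra form of \eqref{KL} and its geometric meaning. Section~3 transfers the system to round spheres and describes its gauge and conformal transformations. In Section~4 the construction of closed surfaces is reduced to a finite system. Section~5 solves that system and proves the Theorem. Section~6 lists what remains open.

\section{A Clifford algebra equation associated with the Konopelchenko--Landolfi system}

Clifford algebras are a standard tool for surfaces in $\R^4$, see~[17]. Let $\mathcal C$ be the Clifford algebra of $\R^4$ with $v^2=|v|^2$, let $\mathcal C^0$ be its even part, and put $I=e_1e_2e_3e_4$. We write $B^\dagger$ for reversion and $\langle B\rangle$ for the scalar part, and use the scalar product $(B|B')=\langle B^\dagger B'\rangle$. The group $O(4)$ acts on $\mathcal C$ by automorphisms. The element $I$ satisfies $I^2=1$, commutes with $\mathcal C^0$ and anticommutes with vectors.

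The elements $1$, ${\bf i}=e_1e_2$, ${\bf j}=e_3e_1$, ${\bf k}=e_2e_3$ span the quaternions, and we identify $i$ with ${\bf i}$ in this section. Each $\lambda\in\mathcal C^0$ determines two quaternions $\lambda_\pm$ by
\[
\lambda=\tfrac12(1+I)\lambda_++\tfrac12(1-I)\lambda_- ,\qquad\text{and we put}\quad m(\lambda)=|\lambda_+||\lambda_-| .
\]
The function $m$ is multiplicative and $O(4)$-invariant. If $m(\lambda)\neq0$, then $\lambda=e^{w/2+\sigma I}R$ with $w,\sigma$ real and $R\in{\rm Spin}(4)$. In that case $m(\lambda)=e^w$, and $v\mapsto\lambda^\dagger v\lambda=e^wR^\dagger vR$ is a similarity. We write $\sigma=\sigma(\lambda)$.

Let $z=x_1+ix_2$, $Z=x_1e_1+x_2e_2$ and $D_0=-e_3(e_1\partial_1+e_2\partial_2)$. For a surface with $|{\bf H}|$ a nonzero constant, let $E_1,\dots,E_4$ be a positive orthonormal frame with $(E_1,E_2)$ a positive tangent frame and $E_3=-{\bf H}/|{\bf H}|$. Put $\omega=(dE_3|E_4)$. Then ${\bf H}$ is parallel if and only if $\omega=0$.

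\begin{proposition}\label{P1}
(i) Under the substitution $\lambda_+=\sqrt2(\varphi_1+{\bf j}\psi_1)$, $\lambda_-=\sqrt2(\varphi_2+{\bf j}\psi_2)$, the system \eqref{KL} is equivalent to
\begin{equation}\label{flat}
D_0\lambda=m(\lambda)\lambda .
\end{equation}
Up to a fixed orthogonal map, $\lambda^\dagger dZ\,\lambda$ is twice the form \eqref{W}.

(ii) A conformal immersion $X$ of a simply connected domain satisfies $dX=\lambda^\dagger dZ\,\lambda$ for a solution $\lambda$ of \eqref{flat} if and only if $|{\bf H}|=1$ and $d{*}\omega=0$. In that case ${*}\omega=2\,d\sigma(\lambda)$.
\end{proposition}

\begin{proof}
(i) We have $D_0=-2{\bf j}\bar\partial$ and $m=2p$. So \eqref{flat} reads $\bar\partial\lambda_\pm=p\,{\bf j}\lambda_\pm$, which is \eqref{KL} because $\bar\partial({\bf j}\psi)={\bf j}\,\partial\psi$. With $J=e_1e_2e_3$ we have $dZ=J\,{\bf j}\,i\,dz$ and $IJ=e_4$. Hence $\lambda^\dagger dZ\,\lambda=J\,{\rm Im}\,\Omega+e_4\,{\rm Re}\,\Omega$, with quaternionic real and imaginary parts, where
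\[
\Omega=\bar\lambda_+\,{\bf j}\,i\,dz\,\lambda_-
=2i(\bar\psi_1\varphi_2\,dz+\bar\varphi_1\psi_2\,d\bar z)+2{\bf j}\,i(\varphi_1\varphi_2\,dz-\psi_1\psi_2\,d\bar z).
\]
Comparison with \eqref{W} proves (i).

(ii) The identity $dX=\lambda^\dagger dZ\,\lambda$ means that $\lambda=e^{w/2+\sigma I}R$, where the frame $E_k=R^\dagger e_kR$ satisfies $\partial_aX=e^wE_a$ for $a=1,2$. The normal frame $E_3,E_4$ and the function $\sigma$ can be prescribed freely. With $\omega_{kl}=(dE_k|E_l)$ we have $dR=\frac12\sum_{k<l}\omega_{kl}e_ke_lR$. Moreover $\omega_{12}=-w_2\,dx_1+w_1\,dx_2$, where subscripts on $w$ and $\sigma$ denote derivatives. For $l=3,4$ the matrix $\omega_{al}(\partial_b)$ is symmetric with trace $2e^w({\bf H}|E_l)$. In $(e_1\partial_1+e_2\partial_2)\lambda$ the terms with $\omega_{12}$ cancel those with $dw$, and there remains
\begin{multline}\label{ident}
(e_1\partial_1+e_2\partial_2)\lambda=e^w\big[({\bf H}|E_3)e_3+({\bf H}|E_4)e_4\big]\lambda\\
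+\big[(\tfrac12\omega_{34}(\partial_1)-\sigma_2)e_1+(\tfrac12\omega_{34}(\partial_2)+\sigma_1)e_2\big]e_3e_4\lambda .
\end{multline}
Equation \eqref{flat} says that the left side equals $-e^we_3\lambda$. This holds if and only if ${\bf H}=-E_3$ and ${*}\omega_{34}=2\,d\sigma$.
\end{proof}

Thus KL surfaces are exactly those on which $|{\bf H}|$ is a nonzero constant and $\omega$ is co-closed. Equivalently, $|{\bf H}|$ is a nonzero constant and $\Delta^\perp{\bf H}$ is proportional to ${\bf H}$. Co-closedness of $\omega$ is the normal Coulomb condition of~[18]. The periods of ${*}\omega$ are, up to sign, similarity invariants of a KL surface.

\section{Gauge and conformal transformations on round spheres}

For a unit vector $\nu$ let $S_\nu$ be the unit sphere of $\nu^\perp$, with position vector $x$. Orient it so that $(E_1,E_2,x,\nu)$ is positive for a positive tangent frame $E_1,E_2$. Put
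\[
\Gamma=x(E_1\partial_{E_1}+E_2\partial_{E_2}),\qquad D=1-\Gamma .
\]
The operator $\Gamma$ is the spherical Dirac operator of Clifford analysis~[19]. It is elliptic and formally self-adjoint, and $\Gamma^2-\Gamma=-\Delta$. For a closed one-form $A$ with values in $\R I$, put ${\bf A}=x\sum_aE_aA(E_a)$ and consider
\begin{equation}\label{sph}
D\Lambda=\big(m(\Lambda)+{\bf A}\big)\Lambda .
\end{equation}
For $A=0$ the constant $\Lambda=1$ is a solution. It represents the sphere itself.

\begin{proposition}\label{P2}
Let $\Lambda$ be a smooth solution of \eqref{sph} with $m(\Lambda)\neq0$ on an open subset of $S_\nu$. Then $\theta=\Lambda^\dagger dx\,\Lambda$ is closed. Its local primitives are KL surfaces with $|{\bf H}|=1$ and ${*}\omega=2IA+2\,d\sigma(\Lambda)$.
\end{proposition}

\begin{proof}
Locally $A=I\,d\sigma_0$. The gauge transformation $\lambda=e^{\sigma_0I}\Lambda$ leaves $\theta$ and $m$ unchanged and turns \eqref{sph} into $D\lambda=m(\lambda)\lambda$. In a conformal coordinate choose $\lambda_0$ with $dx=\lambda_0^\dagger dZ\,\lambda_0$, $\lambda_0^\dagger e_3\lambda_0=m(\lambda_0)x$ and $\sigma(\lambda_0)=0$. By \eqref{ident}, $\lambda_0$ solves \eqref{flat}. The Leibniz rule then gives, for every function $\lambda$,
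\begin{equation}\label{leib}
D_0(\lambda_0\lambda)=m(\lambda_0)\,\lambda_0\,D\lambda .
\end{equation}
So $\lambda_0\lambda$ solves \eqref{flat}, and Proposition~\ref{P1} applies.
\end{proof}

We next describe how two spheres are joined. A \emph{neck} is given by an orthonormal pair $(T,\nu)$ spanning a plane $P$, an angle $\beta\in(-\pi,\pi)$ and a small number $\delta=e^{-L/2}$. Put $\Pi=T\nu$ and $R=e^{\beta\Pi/2}$. The pair $T'=R^\dagger TR$, $\nu'=R^\dagger\nu R$ is $(T,\nu)$ rotated by $\beta$ in $P$. On $S_\nu$ use the coordinates
\[
x=\tanh s\;T+\sech s\;y,\qquad s\in\R,\quad y\in P^\perp,\quad|y|=1 .
\]
We call $T$ the \emph{node} of the neck on $S_\nu$. Define $\gamma:S_\nu\to S_{\nu'}$ and $\mu:S_\nu\to\mathcal C^0$ by
\[
\gamma=\tanh(s-L)\,T'+\sech(s-L)\,y,\qquad
\mu=\big(\cosh\tfrac L2-\sinh\tfrac L2\;Tx\big)^{-1}R .
\]

\begin{proposition}\label{P3}
(i) The map $\gamma$ is conformal and preserves orientation, $d\gamma=\mu^\dagger dx\,\mu$, and
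\begin{equation}\label{cov}
D(\mu\,\lambda\circ\gamma)=m(\mu)\,\mu\,(D\lambda)\circ\gamma .
\end{equation}
The reversed neck $(-T',\nu',\beta,\delta)$ gives $R^{-1}$, $\gamma^{-1}$ and $\mu^{-1}\circ\gamma^{-1}$.

(ii) Let $Q_T=(1-Tx)^{-1}=\frac12(1+e^sTy)$. For $0\le s\le L/2$,
\begin{equation}\label{mu}
\mu=2\delta\,Q_TR+O(\delta^3e^{2s}).
\end{equation}
Also $DQ_T=2\pi\boldsymbol\delta_T$, where $\boldsymbol\delta_T$ is the unit mass at $T$.
\end{proposition}

\begin{proof}
(i) Put $K(s)=(\cosh\frac s2+\sinh\frac s2\;yT)/\cosh s$. Since $(yT)^2=-1$, direct multiplication gives
\[
K^\dagger(T\,ds+dy)K=dx,\qquad K^\dagger yK=\sech s\;x,\qquad \mu=K(s)^{-1}K(s-L)R .
\]
Hence $d\gamma=\mu^\dagger dx\,\mu$, $\mu^\dagger x\mu=m(\mu)\gamma$ and $\sigma(\mu)=0$. The statement on the reversed neck follows from the last displayed formula. The function $\lambda_0\mu$ is related to $\gamma$ as $\lambda_0$ is to $x$. Applying \eqref{leib} to both gives \eqref{cov}.

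(ii) We have $\mu=2\delta\,[(1-Tx)+\delta^2(1+Tx)]^{-1}R$, which gives \eqref{mu}. Take $\lambda=1$ in \eqref{cov}, divide by $\delta$ and let $\delta\to0$. This shows $DQ_T=0$ away from $T$. As $Q_T=O(|x-T|^{-1})$, Stokes' formula shows that $DQ_T$ is a constant element of $\mathcal C^0$ times $\boldsymbol\delta_T$. Pairing with constants identifies this element as $\int Q_T=2\pi$.
\end{proof}

Write $\mathcal N(\lambda)=m(\lambda)\lambda$. Then $\mathcal N'(1)\eta=\eta+2\langle\eta\rangle$, and the linearization at the round solution is the self-adjoint elliptic operator
\[
\mathcal L\eta=D\eta-\mathcal N'(1)\eta=-\Gamma\eta-2\langle\eta\rangle .
\]

\begin{proposition}\label{P4}
Let $G_*\subset O(4)$ be a finite group that fixes a subspace $V\ni\nu$ pointwise and contains reflections whose mirrors intersect in $V$. The $G_*$-invariant kernel of $\mathcal L$ on $S_\nu$ is zero if $V=\R\nu$. It is spanned by $Tx$ and $\Pi=T\nu$ if $(T,\nu)$ is an orthonormal basis of $V$.
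\end{proposition}

\begin{proof}
Let $\mathcal L\eta=0$ and $F=\langle\eta\rangle$, so that $\Gamma\eta=-2F$. Apply $\Gamma-1$ and take scalar parts. Since $\Gamma F$ is a bivector, we get $-\Delta F=2F$. Thus $F=(v|x)$ with $v\in\nu^\perp$. A direct computation gives $\Gamma(vx)=-2(v|x)$. Hence $\eta-vx$ is annihilated by $\Gamma$, is therefore harmonic, and equals a constant $B$ with $\langle B\rangle=0$. Conversely every such $vx+B$ lies in the kernel. It is invariant if and only if $v$ and $B$ are. An element of $\mathcal C$ is invariant under a reflection if and only if it lies in the Clifford algebra of the mirror. So $v\in V\cap\nu^\perp$, and $B$ is a bivector of $V$.
\end{proof}

\section{Reduction of the Konopelchenko--Landolfi system to a finite system}

Let $G\subset O(4)$ be a finite group. A \emph{circuit} consists of an element $h_0\in G$, unit vectors $\nu_0,\dots,\nu_n$ with $\nu_n=h_0\nu_0$, and $n$ \emph{steps}
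\[
(t_i,\nu_{i-1})\longrightarrow(t_i',\nu_i),\qquad 1\le i\le n .
\]
In each step the two pairs are orthonormal bases of one plane $P_i$, and the second is the first rotated by an angle $\Theta_i$. Let $G_i$ be the stabilizer of $\nu_i$ and $G_i'$ the pointwise stabilizer of $P_i$. Put $q_i=|G_i'|$ and $t_{n+1}=h_0t_1$. We require the following for $1\le i\le n$.
\begin{itemize}
\item[(a)] The mirrors of the reflections in $G_i$ intersect in $\R\nu_i$, and those of the reflections in $G_i'$ intersect in $P_i$.
\item[(b)] The vectors $-t_i'$ and $t_{i+1}$ lie in different $G_i$-orbits.
\item[(c)] The groups $G_1,\dots,G_n$ and the element $h_0$ generate $G$.
\end{itemize}
The \emph{genus} of the circuit is
\begin{equation}\label{genus}
g=1+\sum_{i=1}^n\big([G:G_i']-[G:G_i]\big).
\end{equation}

Fix integers $N_i\ge2$. The unknowns of the finite system are real numbers $a_1,\dots,a_n$, with $a_0=a_n$, and complex numbers $f_{ij}$, $1\le j\le N_i$, with positive real part. We put $\beta_{ij}=2\arg f_{ij}\in(-\pi,\pi)$ and impose $\sum_j\beta_{ij}=\Theta_i$. This defines a manifold $\mathcal M$ of dimension $2\sum N_i$. For $0\le j\le N_i$, let $(T_{ij},\nu_{ij})$ be the pair $(t_i,\nu_{i-1})$ rotated by $\beta_{i1}+\dots+\beta_{ij}$. The \emph{reduced system} consists of the $2\sum N_i$ real equations
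\begin{gather}
f_{i,j+1}-f_{ij}=\sqrt{-1}\,q_i,\qquad 1\le j<N_i,\label{bal}\\
C_i:=\sum_{j=1}^{N_i}(T_{i,j-1}+T_{ij})=a_i\nu_i-a_{i-1}\nu_{i-1}\quad\text{in }P_i .\label{close}
\end{gather}
A solution is \emph{nondegenerate} if the Jacobian of these equations on $\mathcal M$ is invertible there.

\begin{proposition}\label{P5}
Suppose that the reduced system of a circuit has a nondegenerate solution. Then for every sufficiently small $\varepsilon>0$ there is a closed connected immersed KL surface of genus \eqref{genus} on which ${*}\omega$ has the period $4\pi q_1\varepsilon$.
\end{proposition}

\begin{proof}
The parameters $(f,a)$ range over a small closed ball of $\mathcal M$ centred at the given solution. All constants are independent of $\varepsilon$ and of $(f,a)$ in this ball.

\emph{Step 1. The Riemann surface.} We form a graph on which $G$ acts. Its \emph{junctions} are the pairs $(i,h\nu_i)$ with $h\in G$, where the label $0$ is read as $n$. For each $i$ and each coset $hG_i'$, a chain of $N_i$ edges and $N_i-1$ \emph{inner vertices} joins $(i-1,h\nu_{i-1})$ to $(i,h\nu_i)$. The junction $(i,h\nu_i)$ carries its own copy of $S_{h\nu_i}$, and the $j$th inner vertex of the chain carries a copy of $S_{h\nu_{ij}}$. The $j$th edge carries the neck
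\[
(hT_{i,j-1},\ h\nu_{i,j-1},\ \beta_{ij},\ \delta_{ij}=\varepsilon|f_{ij}|).
\]
Denote by $S_v$ the sphere at a vertex $v$. The edges $b$ at $v$ are always directed away from $v$, using Proposition~\ref{P3}(i), and $v(b)$ is the other end. By (b) the nodes $T_b$ on $S_v$ are distinct. Fix $s_0>0$ so large that the caps $\{s_b\ge s_0\}$ are small and disjoint.

Let $\Sigma_v$ be $S_v$ with the caps $\{s_b>L_b/2\}$ removed. Joining the pieces $\Sigma_v$ by the maps $\gamma_b$ gives a closed Riemann surface $\Sigma$ on which $G$ acts. The stabilizer of the component containing the chains with $h=1$ contains all $G_i$ and $h_0$. So $\Sigma$ is connected by (c). Its genus is the first Betti number of the graph, which is \eqref{genus}. Let $\rho$ be the distance on $S_v$ to the nearest node. On $\Sigma_v$ we have $\rho\ge\varepsilon/C$.

\emph{Step 2. The flux.} On the inner spheres of a chain of type $i$, and on the two caps $\{s_b\ge s_0\}$ where it meets junctions, put
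\[
A=\varepsilon q_i\,\Pi\,y\,dy .
\]
Here $\Pi=T\nu$ is the unit bivector of the plane of the chain, with $T$ pointing forward along it. This form is closed, takes values in $\R I$ and is preserved by the maps $\gamma_b$. On the junction sphere $S_{\nu_i}$ let $\vartheta$ be the positively oriented angle about a node, and let $I$ be the positive volume element as before. Then $A=\pm\varepsilon q_{i+1}I\,d\vartheta$ at the $|G_i|/q_{i+1}$ outgoing nodes and $A=\mp\varepsilon q_iI\,d\vartheta$ at the $|G_i|/q_i$ incoming nodes, with one choice of sign for the whole sphere and $q_{n+1}=q_1$. The residues add up to zero. So $A$ extends to a closed form on the punctured sphere, equal to $\varepsilon$ times a fixed form. After averaging, $A$ is a closed $G$-invariant form on $\Sigma$, and $|{\bf A}|\le C\varepsilon/\rho$.

\emph{Step 3. Superposition.} Let $\chi_b$ be a fixed smooth function of $s_b$, with values in $[0,1]$, equal to $0$ for $s_b\le s_0$ and to $1$ for $s_b\ge s_0+1$. Consider $G$-invariant families of continuous functions $\lambda_v=1+\eta_v$, each defined on the whole of $S_v$. Near $\Sigma_v$ put
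\[
\Lambda_v=\lambda_v+\sum_b\chi_b\,\mu_b\,\lambda_{v(b)}\circ\gamma_b .
\]
Near each circle $s_b=L_b/2$ we have $\Lambda_v=\mu_b\,\Lambda_{v(b)}\circ\gamma_b$. By Proposition~\ref{P3}, the forms $\Lambda_v^\dagger dx\,\Lambda_v$ fit together to a continuous $G$-equivariant form $\theta$ on $\Sigma$. Equation \eqref{sph} also has the same meaning on both sides of the circle.

We impose on the whole spheres the equations
\begin{equation}\label{sys}
D\lambda_v=1_{\Sigma_v}\big(\mathcal N(\Lambda_v)+{\bf A}\Lambda_v\big)+\sum_bx\,\nabla\chi_b\;\mu_b\,\lambda_{v(b)}\circ\gamma_b ,
\end{equation}
where $1_{\Sigma_v}$ is the indicator function. They imply \eqref{sph} almost everywhere on $\Sigma$. Indeed, $\gamma_b$ maps the part of the interior of $\Sigma_v$ where $\chi_b\ne0$ into a removed cap of $S_{v(b)}$, and there $D\lambda_{v(b)}=0$. So by \eqref{cov} the function $D(\Lambda_v-\lambda_v)$ is minus the last sum in \eqref{sys}.

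Write \eqref{sys} as $\mathcal L\eta_v=\mathcal E_v(\eta)$, where $\mathcal E_v$ is its right side minus $1+\mathcal N'(1)\eta_v$. The map $\mathcal N$ is locally Lipschitz, and it is smooth near $1$. Hence, on bounded sets,
\begin{equation}\label{N}
|\mathcal N(B)-\mathcal N(B')-\mathcal N'(1)(B-B')|\le C\big(|B-1|+|B'-1|\big)|B-B'| .
\end{equation}
On $\Sigma_v$ we have $|\chi_b\mu_b|+|{\bf A}|\le C\varepsilon/\rho\le C$, and $\|\varepsilon/\rho\|_{L^3(\Sigma_v)}\le C\varepsilon^{2/3}$. The removed caps have area $O(\varepsilon^2)$. Therefore, if the maximum norms $\|\eta\|$ and $\|\tilde\eta\|$ are at most $1$,
\[
\|\mathcal E(0)\|_{L^3}\le C\varepsilon^{2/3},\qquad
\|\mathcal E(\eta)-\mathcal E(\tilde\eta)\|_{L^3}\le C\big(\varepsilon^{2/3}+\|\eta\|+\|\tilde\eta\|\big)\|\eta-\tilde\eta\| .
\]
Let $\mathcal G:L^3\to W^{1,3}\subset C^0$ be the inverse of $\mathcal L$ on the orthogonal complement of its kernel, extended by zero on the kernel. It commutes with $G$. For small $\varepsilon$ the map $\eta\mapsto\mathcal G\mathcal E(\eta)$ is a contraction of a ball of radius $C\varepsilon^{2/3}$ in the invariant continuous families. From now on $\eta$ is its fixed point.

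Identify the inner spheres with fixed ones by rotations in the planes of the chains. Then $\mathcal E$ is continuous in $f$ with values in $L^3$, so $\eta$ is continuous in $f$. It solves \eqref{sys} if and only if each $\mathcal E_v(\eta)$ is orthogonal to the invariant kernel of $\mathcal L$.

\emph{Step 4. Balancing.} By (a) and Proposition~\ref{P4} there is no condition at a junction. At an inner vertex the conditions are orthogonality to $Tx$ and $\Pi$. On $\Sigma_v$ we have $|\Lambda_v-1|\le C(\varepsilon^{2/3}+\varepsilon/\rho)$, and the square of this bound has integral $O(\varepsilon^{4/3})$. Together with \eqref{mu} and \eqref{N}, this gives
\[
\mathcal E_v={\bf A}+\sum_b2\delta_bW_b+O_{L^1}(\varepsilon^{4/3}),\qquad
W_b=\mathcal N'(1)(\chi_bQ_{T_b}R_b)+x\,\nabla\chi_b\,Q_{T_b}R_b .
\]
By Proposition~\ref{P3}(ii), $\mathcal L(\chi_bQ_{T_b}R_b)=2\pi R_b\boldsymbol\delta_{T_b}-W_b$. So for $\zeta\in\ker\mathcal L$,
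\[
\int(\mathcal E_v|\zeta)=\int({\bf A}|\zeta)+4\pi\sum_b\delta_b\big(R_b\,\big|\,\zeta(T_b)\big)+O(\varepsilon^{4/3}).
\]
At the $j$th inner vertex of a chain of type $i$ the nodes are $T$ and $-T$. The corresponding $R_b$ are $e^{\beta_{i,j+1}\Pi/2}$ and $e^{-\beta_{ij}\Pi/2}$, and $Tx$ takes the values $1$ and $-1$ there. Further,
\[
{\bf A}=-\varepsilon q_i(\Pi+\sinh s\;\nu y),\qquad Tx=\tanh s+\sech s\;Ty .
\]
Thus $({\bf A}|Tx)=0$ and $({\bf A}|\Pi)=-\varepsilon q_i$. We obtain
\begin{equation}\label{bal2}
\frac1{4\pi\varepsilon}\int\Big[(\mathcal E_v|Tx)+\sqrt{-1}\,(\mathcal E_v|\Pi)\Big]=f_{i,j+1}-f_{ij}-\sqrt{-1}\,q_i+O(\varepsilon^{1/3}).
\end{equation}

\emph{Step 5. Choice of parameters.} On each junction sphere $S_v$ choose, equivariantly, an orbit $O_v$ of the stabilizer of $v$ outside the caps. By (a) the mean of $x$ over $O_v$ is zero. Consider the chain of type $i$ with $h=1$. Join each point of the orbit at its initial junction to each point of the orbit at its final junction by a fixed path that runs through the chain along a meridian $y={\rm const}$. Let $\widehat C_i$ be the projection to $P_i$ of the mean of $\int\theta$ over these paths. It is continuous in $f$. Since $|\theta-dx|\le C(\varepsilon^{2/3}+\varepsilon/\rho)$ on each $\Sigma_v$,
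\begin{equation}\label{close2}
\widehat C_i=T_{i0}+2T_{i1}+\dots+2T_{i,N_i-1}+T_{iN_i}+O(\varepsilon^{2/3})=C_i+O(\varepsilon^{2/3}).
\end{equation}
The left sides of \eqref{bal2} and the vectors $\widehat C_i-a_i\nu_i+a_{i-1}\nu_{i-1}$ form a continuous map on the ball of parameters. As $\varepsilon\to0$ it converges uniformly to the map defining the reduced system. That map has a nondegenerate zero at the centre. By the Brouwer degree, the perturbed map has a zero for every small $\varepsilon$. We fix such parameters. By equivariance \eqref{sys} then holds at every vertex.

\emph{Step 6. The immersion.} By \eqref{mu}, uniformly on $\Sigma_v$,
\[
\Lambda_v=1+\sum_b\chi_b\,\delta_be^{s_b}\,T_b\,y\,R_b+O(\varepsilon^{2/3}),\qquad 0\le\chi_b\delta_be^{s_b}\le1 .
\]
At each point at most one term of the sum is nonzero. The element $B=TyR=-y(\cos\frac\beta2\,T+\sin\frac\beta2\,\nu)$ is a product of two orthogonal unit vectors, so $m(1+tB)=1+t^2$ for real $t$. Hence $m(\Lambda_v)\ge\frac12$ for small $\varepsilon$. Thus $\Lambda$ is a $W^{1,3}$ solution of \eqref{sph} on $\Sigma$ with values where $\mathcal N$ is smooth. By elliptic regularity it is smooth. By Proposition~\ref{P2}, $\theta$ is closed and its local primitives are immersed KL surfaces.

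It remains to show that $\theta$ is exact. A reflection in the stabilizer of a chain maps each neck circle of that chain to itself and reverses its orientation. So it sends the period of $\theta$ on the circle to its negative, and the period is normal to the mirror. By (a) there are two different mirrors, so the period vanishes. Hence $\theta$ has a primitive on each chain and on each junction piece.

On the junction $v=(i,h\nu_i)$ take the primitive whose mean over $O_v$ is $a_ih\nu_i$. The mean integral in Step~5 is now independent of the choice of paths. It is therefore $G_i'$-invariant, lies in $P_i$ and equals $\widehat C_i=a_i\nu_i-a_{i-1}\nu_{i-1}$. This says that the chosen primitives are continuations of each other along the chains with $h=1$. By equivariance the same holds along all chains. We obtain an immersion $X:\Sigma\to\R^4$.

Finally, $\sigma(\Lambda_v)$ is single-valued. So by Proposition~\ref{P2} the period of ${*}\omega$ on a suitably oriented neck circle of type $1$ is $4\pi q_1\varepsilon$.
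\end{proof}

\section{Closed solutions of the Konopelchenko--Landolfi system}

By \eqref{bal}, the numbers $\tan(\beta_{ij}/2)$ form an arithmetic progression in $j$. The centres of the spheres in a chain are therefore the vertices of a discrete Cornu spiral. We show that the chord of a long spiral can be turned in any direction while its length hardly changes. This makes \eqref{close} a problem about bars whose ends slide along the axes $\R\nu_i$.

Call a circuit \emph{rigid} if there is $a^*\in\R^n$ at which all the lengths $\ell_i(a)=|a_i\nu_i-a_{i-1}\nu_{i-1}|$ are positive and the Jacobian of $a\mapsto(\ell_1,\dots,\ell_n)$ is invertible.

\begin{proposition}\label{P6}
For a rigid circuit there are integers $N_i$ for which the reduced system has a nondegenerate solution.
\end{proposition}

\begin{proof}
Write ${\rm i}=\sqrt{-1}$, and identify $P_i$ with $\mathbb C$ by $t_i=1$, $\nu_{i-1}={\rm i}$. The solutions of \eqref{bal} with positive real part are
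\[
f_{ij}=\frac{q_iN_i^2}{\kappa_i}\Big[1+{\rm i}\Big(\frac{\xi_i}{2N_i}+\frac{\kappa_i}{N_i^2}\big(j-\tfrac{N_i+1}2\big)\Big)\Big],\qquad \kappa_i>0,\quad\xi_i\in\R .
\]
The sum $\sum_j\beta_{ij}$ has positive derivative in $\xi_i$ and range $(-N_i\pi,N_i\pi)$. So for large $N_i$ the constraint $\sum_j\beta_{ij}=\Theta_i$ determines $\xi_i$ as a smooth function of $\kappa_i$, and the equations \eqref{bal} have maximal rank on $\mathcal M$. It suffices to find a nondegenerate solution of \eqref{close} in the variables $(\kappa_i,a_i)$.

As $N_i\to\infty$, with $s=j/N_i$,
\[
\beta_{i1}+\dots+\beta_{ij}=\xi_is+\kappa_i(s^2-s)+O(N_i^{-1}).
\]
This holds uniformly for $(\xi_i,\kappa_i)$ in bounded subsets of $\mathbb C^2$, where the left side is holomorphic for large $N_i$. So it holds with derivatives as well. Consequently, in $C^1$ on compact sets of $\kappa_i$, we have $\xi_i\to\Theta_i$ and
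\[
\frac{C_i}{2N_i}\to\int_0^1e^{{\rm i}(\Theta_is+\kappa_i(s^2-s))}ds=e^{{\rm i}(\Theta_i/2-\kappa_i/4)}\Phi_i(\kappa_i),
\]
where $\Phi_i(\kappa)=\int_{-1/2}^{1/2}\cos(\Theta_iu)\,e^{{\rm i}\kappa u^2}du$. The Fresnel integral and one integration by parts give, as $\kappa\to+\infty$,
\[
\Phi_i(\kappa)=\sqrt{\pi/\kappa}\;e^{{\rm i}\pi/4}+O(\kappa^{-1}),\qquad \Phi_i'(\kappa)=O(\kappa^{-1}).
\]
For large integers $M$ and $N$ put
\[
\kappa_i=8\pi M+\tau_i,\qquad N_i=\lfloor N\ell_i(a^*)\rfloor,\qquad a_i=2N(8M)^{-1/2}\,\hat a_i .
\]
Divide \eqref{close} by $2N(8M)^{-1/2}$, and let first $N$ and then $M$ tend to infinity. In $C^1$ on compact sets of $(\tau,\hat a)$ the equations converge to
\[
\ell_i(a^*)\,e^{{\rm i}(\Theta_i/2+\pi/4-\tau_i/4)}=\hat a_i\nu_i-\hat a_{i-1}\nu_{i-1} .
\]
Their moduli give $\ell_i(\hat a)=\ell_i(a^*)$, and their arguments then determine the $\tau_i$. By rigidity there is a nondegenerate solution with $\hat a=a^*$. It persists when $M$ is large and $N$ is large in terms of $M$.
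\end{proof}

We now give three classes of closed solutions. Let ${\rm Dih}_k$ be the dihedral group of order $2k$ acting on the plane of $e_1,e_2$ and containing the reflection $e_2\mapsto-e_2$. Let $r_3$ and $r_4$ be the reflections that reverse $e_3$ and $e_4$.

\medskip
1. \emph{Odd genus $g\ge3$.} Let $k\ge2$, and let $h_0$ be the rotation by $\pi/k$ in the plane of $e_1,e_2$ followed by $r_4$. The group $G$ generated by ${\rm Dih}_k$, $r_3$ and $h_0$ has order $8k$. Take the single step
\[
(e_1,e_4)\longrightarrow(-e_1,-e_4),\qquad \Theta_1=\pi .
\]
The group $G_1$ is generated by ${\rm Dih}_k$ and $r_3$ and has index $2$. The group $G_1'$ is generated by the reflections reversing $e_2$ and $e_3$ and has index $2k$. Conditions (a) and (c) are clear. Condition (b) holds because $h_0e_1$ is not in the ${\rm Dih}_k$-orbit of $e_1$. Since $\ell_1=2|a_1|$, the circuit is rigid. Its genus is $2k-1$.

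\medskip
2. \emph{Even genus $g=10$ and $g\ge14$.} Let $G$ be generated by ${\rm Dih}_3$, $r_3$ and $r_4$, so that $|G|=24$, and let $h_0=1$. The stabilizers of $e_1$, $e_3$, $e_4$ have indices $3$, $2$, $2$. The pointwise stabilizers of the planes of $(e_1,e_3)$, $(e_3,e_4)$, $(e_1,e_4)$ have indices $6$, $4$, $6$. All these groups satisfy (a). Start from the circuit
\[
(e_3,e_1)\to(-e_1,e_3),\qquad (e_4,e_3)\to(-e_3,e_4),\qquad (e_1,e_4)\to(-e_4,e_1),
\]
in which $\Theta_i=-\pi/2$. Its genus is $1+(6-2)+(4-2)+(6-3)=10$.

Before the last step insert $l\ge0$ copies of the step $(e_1,e_4)\to(e_1,e_4)$, with $\Theta=0$. Each adds $4$ to the genus. If $l\ge1$, these may be followed by one step $(e_3,e_4)\to(e_3,e_4)$, with $\Theta=0$, which adds $2$.

Condition (c) holds because the stabilizers of $e_3$ and $e_4$ generate $G$. At each junction, $-t_i'$ and $t_{i+1}$ either lie on different coordinate axes or equal $-e_1$ and $e_1$. In both cases they lie in different $G$-orbits, which gives (b).

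To check rigidity, take the $a_i^*$ positive and distinct, and let $\dot a$ lie in the kernel of the Jacobian. An inserted step gives $\dot a_i=\dot a_{i-1}$. Each of the three original steps gives $a_i^*\dot a_i=-a_{i-1}^*\dot a_{i-1}$. Going once round the circuit multiplies $\dot a_0$ by a negative number, so $\dot a=0$. We obtain the genera $10+4l$ for $l\ge0$ and $12+4l$ for $l\ge1$.

\medskip
3. \emph{Genus one.} We use rotational surfaces of the type introduced by Moore~[20]. For $B>0$ define $r(\alpha)>0$ by $r-B/r^2=\sin\alpha$, and define $s$ and $\vartheta$ by
\[
ds=\frac{r\,d\alpha}{3r-2\sin\alpha},\qquad d\vartheta=\frac{\sin\alpha\,d\alpha}{3r-2\sin\alpha}.
\]
Here $3r-2\sin\alpha=r+2B/r^2>|\sin\alpha|$. The plane curve $c=re^{i\vartheta}$ satisfies $c'=dc/ds=e^{i(\vartheta+\alpha)}$. The surface
\[
X=(c\cos t,\ c\sin t)\in\mathbb C^2
\]
has metric $ds^2+r^2dt^2$ and orthonormal normals $E=(ic'\cos t,\,ic'\sin t)$ and $E'=r^{-1}(-ic\sin t,\,ic\cos t)$. One finds
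\[
2{\bf H}=(2\vartheta'+\alpha')E=3E,\qquad (dE|E')=\cos\alpha\;dt .
\]
Thus ${*}\omega=\pm d\ln r$ is closed and not identically zero. By Proposition~\ref{P1}, $X$ is a KL surface with ${\bf H}$ not parallel.

The increment of $\vartheta$ over $0\le\alpha\le2\pi$ is continuous in $B$. By dominated convergence it tends to $0$ as $B\to\infty$. As $B\to0$ we have $r\to\max(\sin\alpha,0)$, and the increment tends to $\pi-\pi/2$. So it is a rational multiple of $2\pi$ for some $B$. Then $c$ is closed and $X$ is an immersed torus.

\begin{proof}[Proof of the Theorem]
For $g=1$ take class~3. For the other values of $g$ apply Propositions~\ref{P6} and~\ref{P5} to classes~1 and~2. There ${*}\omega$ has a nonzero period, so ${\bf H}$ is not parallel. The period group of ${*}\omega$ is countable, is a similarity invariant and contains $4\pi q_1\varepsilon$. Hence uncountably many similarity classes occur as $\varepsilon$ varies.

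In all cases the Gauss map is not harmonic, by~[8]. Suppose the surface lay in a hyperplane or a hypersphere. Constancy of $|{\bf H}|$ would make its mean curvature in that hypersurface constant. Then ${\bf H}$ would be parallel, which is a contradiction.
\end{proof}

\section{Concluding remarks}

By Proposition~\ref{P1}, each surface in the Theorem is induced by a global solution of \eqref{KL} on its universal covering, which is the disc for $g\ge3$ and the plane for $g=1$. Since ${*}\omega=\frac12\,d\ln(u_1/u_2)$, the ratio $u_1/u_2$ is not constant. The pair $\xi_1,\xi_2$ therefore does not satisfy the decoupled sigma model equations. For $g\ge3$ this ratio is multiplied by $e^{8\pi q_i\varepsilon}$ around a neck, so the flux is visible in the monodromy of the fields $\psi_\alpha$, $\varphi_\alpha$.

Three questions are not settled here. The circuits of Section~5 do not give the genera $2,4,6,8,12$, and we know of no obstruction in these cases. We do not know whether every KL sphere is round. Finally, the surfaces are only shown to be immersed, and it is open whether embedded ones of higher genus exist outside the sigma model reduction.

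\end{document}
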